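# Analog Subspace Decoding: A Short Proof and a Tight Threshold for Noisy Operator Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Soleymani and Mahdavifar that minimum distance decoding of analog subspace codes corrects erasures, errors, and noise. The proof rests on one observation: adjoining a vector to a subspace changes its distance from any other subspace by at most one. It needs a weaker hypothesis than the original theorem. We also derive the accompanying bounds on additive noise directly, with no perturbation theory for matrix factorizations. Finally, we determine the best possible decoding threshold in terms of the channel parameters.

## I. Introduction

A receiver in a non-coherent wireless network sees unknown linear combinations of the transmitted blocks, so the message has to be carried by their span. That span can be damaged in several ways. A rank-deficient network removes dimensions, interference adds dimensions, and noise both tilts the subspace and raises its dimension.

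Soleymani and Mahdavifar [1] modeled these effects by the *noisy analog operator channel*, following the finite-field model of Koetter and Kschischang [2]. Their main coding theorem [1, Theorem 8] concerns a channel with $\rho$ erasures, $t$ errors, a rotation of size at most $\Delta$, and $r$ further dimensions created by noise. It states that a code $\mathcal C$ is decoded correctly whenever

$$\rho+t+\Big(\sqrt{\rho+t+\Delta}+\sqrt\Delta+2\sqrt r\Big)^2<d_{\min}(\mathcal C).\tag{1}$$

For $\Delta=r=0$ this is their noiseless guarantee $2(\rho+t)<d_{\min}(\mathcal C)$ [1, Theorem 4].

In this paper, we prove this theorem from the definitions, using a three-line lemma and two chains of inequalities. The argument simplifies that of [1] in three respects.

1. It needs no change of basis, no simultaneous diagonalization, and no separate noiseless theorem.
2. It treats erasures, errors, and the dimensions created by noise with the same lemma, which also improves (1).
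3. In passing from a noise matrix to the parameter $\Delta$, it replaces the perturbation theorem for the RQ-factorization, and the distinction between full-rank and rank-deficient signals, with one matrix identity.

The code constructions of [1], including the character-polynomial codes obtained from Weil's bound, are independent of the decoding theorem and are not treated here.

Section II fixes the model and reviews earlier work. Section III contains the entire proof of the main theorem. Section IV deals with additive noise, Section V finds the optimal threshold, and Section VI concludes.

## II. Preliminaries

### A. Notation Convention

The ambient space is $W=\mathbb L^n$, where $\mathbb L$ is $\mathbb R$ or $\mathbb C$, with the standard Hermitian inner product. Vectors are rows and matrices act on the right. We write $\langle\mathbf A\rangle$ for the row space of $\mathbf A$ and $\mathbf A^+$ for its pseudo-inverse. The Frobenius and spectral norms are $\|\cdot\|$ and $\|\cdot\|_2$. The orthogonal projection onto a subspace $A$ is $\mathbf P_A$.

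The distance between subspaces used in [1] is

$$d(A,B)=\|\mathbf P_A-\mathbf P_B\|^2=\dim A+\dim B-2\operatorname{tr}(\mathbf P_A\mathbf P_B).\tag{2}$$

The second equality comes from expanding the square. Since $\|\cdot\|$ is a norm, $\sqrt d$ satisfies the triangle inequality, although $d$ does not.

A *code* $\mathcal C$ is a set of subspaces of $W$, not necessarily of equal dimension. Its minimum distance $d_{\min}(\mathcal C)$ is the infimum of $d$ over pairs of distinct codewords. The minimum distance decoder *recovers* $U\in\mathcal C$ from $V$ if $d(V,U)<d(V,T)$ for every other $T\in\mathcal C$.

### B. Noisy analog operator channel

**Definition 1.** A subspace $V$ is an *output* for the input $U$, with parameters $(\rho,t,\Delta,r)$, if there are subspaces $K,S,S'$ such that

- $K\subseteq U$ with codimension $\rho$ (erasures);
- $K\subseteq S$ with codimension $t$ (errors);
- $\dim S'=\dim S$ and $d(S,S')\le\Delta$ (rotation);
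- $S'\subseteq V$ with codimension $r$ (dimensions created by noise).

In [1] the channel is written $V=\mathcal R_\Delta(\mathcal H_k(U)\oplus E)\oplus F$. This corresponds to $K=\mathcal H_k(U)$, $S=K\oplus E$, $S'=\mathcal R_\Delta(S)$ and $r=\dim F$. The further requirement $E\cap U=\{\mathbf 0\}$ made there is not needed.

### C. Related prior work

Representing subspaces by their projections, as in (2), is the approach of Conway, Hardin, and Sloane [3]. Over finite fields the subspace distance is a metric, and the decoding guarantee of [2] follows from the triangle inequality.

The closest work is [1], whose proof is the only one of the analog theorem that we know; the later paper [4] quotes the noiseless case. That proof establishes basis invariance, a triangle inequality for commuting projections, and a distance formula for direct sums [1, Lemmas 1, 16, 18]. It combines these into an inequality for the noiseless channel [1, Lemma 3], and then applies the triangle inequality for $\sqrt d$ three times.

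Lemma 1 below is the nested case of [1, Lemmas 16 and 18], and its summands appear in coordinates in the calculation there. Using $\sqrt d$ to cross the rotation is also an idea of [1]. Our contribution is to prove the nested case directly and to apply it, in both directions, to every step other than the rotation.

The noise bounds [1, Theorems 6 and 7] rely on a theorem of Sun [5] on perturbed factorizations. We instead perturb the projection itself, which is a classical technique [6]. For equal ranks, the bound of Theorem 3 with $\mathbf B=\mathbf A^+$ is due to Chen, Chen, and Li [7]. A form of its key identity appears in the proof of [8, Lemma 2.3]. We claim no novelty for that estimate. None of the results cited here is assumed below.

## III. Subspace Distance and Error Correction

In this section we prove the main theorem, starting with the only lemma it requires.

**Lemma 1.** *If $A\subseteq B$, then for every subspace $T$,*

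$$|d(B,T)-d(A,T)|\le\dim B-\dim A.$$

*Proof.* Let $\mathbf e_1,\dots,\mathbf e_j$ be an orthonormal basis of $B\cap A^\perp$. Then $\mathbf P_B=\mathbf P_A+\sum_i\mathbf e_i^{\mathrm H}\mathbf e_i$, so (2) gives

$$d(B,T)-d(A,T)=\sum_{i=1}^{j}\big(1-2\|\mathbf e_i\mathbf P_T\|^2\big).\tag{3}$$

Each term lies in $[-1,1]$. ∎

**Theorem 2.** *Let $V$ be an output for $U\in\mathcal C$ with parameters $(\rho,t,\Delta,r)$, and put $s=\rho+t$. The minimum distance decoder recovers $U$ if*

$$s+\Big(\sqrt\Delta+\sqrt{s+2r+\Delta}\Big)^2<d_{\min}(\mathcal C).\tag{4}$$

*In particular, it recovers $U$ if (1) holds.*

*Proof.* By Lemma 1, in the distance to any fixed subspace, exchanging $U$ and $S$ costs at most $s$ (pass through $K$), and exchanging $V$ and $S'$ costs at most $r$.

Suppose that a codeword $T\ne U$ satisfies $d(V,T)\le d(V,U)$. Then

$$d(S',T)\le r+d(V,T)\le r+d(V,U)\le 2r+d(S',U)\le 2r+s+d(S',S).$$

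Since $d(S,S')\le\Delta$, the triangle inequality for $\sqrt d$ now gives

$$d(U,T)\le s+d(S,T)\le s+\Big(\sqrt\Delta+\sqrt{s+2r+\Delta}\Big)^2,$$

which contradicts (4). Finally, (1) implies (4) because $\sqrt{s+2r+\Delta}\le\sqrt{s+\Delta}+2\sqrt r$. ∎

**Remark 1.** Theorem 2 contains [1, Theorems 4 and 8], and (4) is strictly less demanding than (1) whenever $r>0$. For example, with $\Delta=0$ and $s=r=1$, condition (1) asks for $d_{\min}>10$, whereas (4) asks for $d_{\min}>4$.

## IV. Robustness Against Additive Noise

In this section we show how a noise matrix determines $\Delta$ and $r$. The signal matrix may have any rank, and the noise need not be small.

**Theorem 3.** *Let $\mathbf A,\mathbf N\in\mathbb L^{l\times n}$, $S=\langle\mathbf A\rangle$ and $V=\langle\mathbf A+\mathbf N\rangle$. Let $\mathbf B$ be any matrix with $\mathbf B\mathbf A=\mathbf P_S$, such as $\mathbf A^+$. Put $r=\dim V-\dim S$ and $\Delta=2\|\mathbf B\mathbf N\|^2$. Then*

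$$d(S,V)\le r+\Delta.\tag{5}$$

*If $r\ge0$, then $V$ contains a subspace $S'$ with $\dim S'=\dim S$ and $d(S,S')\le\Delta$.*

*Proof.* Since $(\mathbf A+\mathbf N)(\mathbf I-\mathbf P_V)=\mathbf 0$, multiplying on the left by $\mathbf B$ gives

$$\mathbf P_S(\mathbf I-\mathbf P_V)=-\mathbf B\mathbf N(\mathbf I-\mathbf P_V).$$

A projection does not increase the Frobenius norm, so

$$\dim S-\operatorname{tr}(\mathbf P_S\mathbf P_V)=\|\mathbf P_S(\mathbf I-\mathbf P_V)\|^2\le\Delta/2.\tag{6}$$

Substituting (6) into (2) proves (5).

If $r\ge0$, enlarge the projection of $S$ onto $V$ to a subspace $S'\subseteq V$ of dimension $\dim S$. Every vector of $S$ has the same projection onto $S'$ as onto $V$, so $\mathbf P_S\mathbf P_{S'}=\mathbf P_S\mathbf P_V$. Now (2) and (6) give $d(S,S')\le\Delta$. ∎

**Remark 2.** Theorem 3 implies both noise bounds of [1]. Let $\mathbf A_1$ consist of rows of $\mathbf A$ that form a basis of $S$. Assume $\|\mathbf A_1^+\|_2\|\mathbf N\|_2<1$, and put

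$$r_d=l-\operatorname{rank}\mathbf A,\qquad \epsilon=\left(\frac{(1+\sqrt2)\,\|\mathbf A_1^+\|_2\,\|\mathbf N\|}{1-\|\mathbf A_1^+\|_2\|\mathbf N\|_2}\right)^2.$$

Then [1, Theorem 7] asserts that $d(S,V)\le(\sqrt{r_d}+\sqrt{2\epsilon+\epsilon^2})^2$, and [1, Theorem 6] is the case $r_d=0$.

To obtain this, take $\mathbf B=\mathbf A_1^+\mathbf J$, where $\mathbf J$ selects the rows of $\mathbf A_1$. We have $\mathbf B\mathbf A=\mathbf A_1^+\mathbf A_1=\mathbf P_S$ and $\|\mathbf B\mathbf N\|^2\le\|\mathbf A_1^+\|_2^2\|\mathbf N\|^2\le\epsilon$. Also $r\le r_d$. Hence (5) gives the stronger bound $d(S,V)\le r_d+2\epsilon$.

**Remark 3.** Theorems 2 and 3 together apply to the network equation $\mathbf Y=\mathbf H\mathbf X+\mathbf G\mathbf E+\mathbf N$ of [1]. Take $U=\langle\mathbf X\rangle$, $\mathbf A=\mathbf H\mathbf X+\mathbf G\mathbf E$, $S=\langle\mathbf A\rangle$ and $K=U\cap S$. Suppose $\operatorname{rank}\mathbf Y\ge\operatorname{rank}\mathbf A$, as happens almost surely for i.i.d. Gaussian noise independent of $\mathbf A$. Then $\langle\mathbf Y\rangle$ is an output in the sense of Definition 1, with $\Delta=2\|\mathbf A^+\mathbf N\|^2$ and $r=\operatorname{rank}\mathbf Y-\operatorname{rank}\mathbf A$.

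## V. The Optimal Decoding Threshold

This section is not needed for the results of [1]. We show that the dimensions created by noise can be counted as ordinary errors, and that the resulting condition cannot be improved.

**Lemma 4.** *An output with parameters $(\rho,t,\Delta,r)$ is also an output, for the same input, with parameters $(\rho,t+r,\Delta,0)$.*

*Proof.* We have $\dim(V\cap S^\perp)\ge\dim V-\dim S=r$. Adjoin $r$ orthonormal vectors of $V\cap S^\perp$ to $S$, and call the result $\widetilde S$. Then $\dim\widetilde S=\dim V$. In (3) with $T=V$, each of these vectors contributes $-1$. Together with Lemma 1 for $S'\subseteq V$, this gives

$$d(\widetilde S,V)=d(S,V)-r\le d(S,S')\le\Delta.$$

So $K,\widetilde S,V$ satisfy Definition 1 with the new parameters. ∎

**Theorem 5.** *Fix $(\rho,t,\Delta,r)$, and put*

$$w=\rho+t+r,\qquad\Theta=w+\Big(\sqrt\Delta+\sqrt{w+\Delta}\Big)^2.$$

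*(a) If $d_{\min}(\mathcal C)>\Theta$, the minimum distance decoder recovers every codeword from each of its outputs with these parameters.*

*(b) If $0\le D<\Theta$, then for some $n$ there are a code $\{U,T\}$ with $d(U,T)>D$ and an output $V$ for $U$, with these parameters, such that $d(V,T)<d(V,U)$.*

*Proof.* Part (a) follows from Lemma 4 and Theorem 2.

For (b), note that $w+\Delta>0$, and take an integer $m$ with $2m\ge w+\Delta$. Let $W$ be an orthogonal sum $\mathbb L^{2m}\oplus Q\oplus E\oplus F$, where $Q,E,F$ have dimensions $\rho,t,r$. With $\mathbf e_i$ the standard basis of $\mathbb L^{2m}$, define

$$M_\varphi=\operatorname{span}\{\mathbf e_i\cos\varphi+\mathbf e_{m+i}\sin\varphi:1\le i\le m\}.$$

By (2), $d(M_\varphi,M_\psi)=2m\sin^2(\varphi-\psi)$. Choose $\alpha,\beta\in[0,\pi/2]$ with $2m\sin^2\alpha=\Delta$ and $2m\sin^2\beta=w+\Delta$, and set

$$U=M_0\oplus Q,\qquad V=M_\alpha\oplus E\oplus F,\qquad T=M_{\alpha+\beta}\oplus E\oplus F.$$

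The subspaces $K=M_0$, $S=M_0\oplus E$ and $S'=M_\alpha\oplus E$ show that $V$ is an output for $U$. Adding distances over the orthogonal blocks, we get $d(V,U)=w+\Delta=d(V,T)$ and

$$d(U,T)=w+2m\sin^2(\alpha+\beta)=w+\Big(\sqrt\Delta\cos\beta+\sqrt{w+\Delta}\cos\alpha\Big)^2.$$

As $m\to\infty$, both angles tend to zero and $d(U,T)\to\Theta$. Fix $m$ with $d(U,T)>D$. Decreasing $\beta$ slightly preserves this inequality and makes $d(V,T)<d(V,U)$. ∎

**Remark 4.** The example satisfies $E\cap U=\{\mathbf 0\}$, so it is also admissible in the model of [1]. It establishes optimality among conditions that involve only $d_{\min}$ and $(\rho,t,\Delta,r)$. It does not exclude better conditions for a fixed $n$. Nor does it exclude them for constant-dimension codes when $\rho\ne t+r$.

## VI. Conclusion and Future Work

The decoding theorem for the noisy analog operator channel follows from the identity (3) and one use of the triangle inequality for the Frobenius norm. The bounds on additive noise follow from the estimate (6). The same tools show that erasures, errors, and dimensions created by noise all have equal cost, and they give the optimal threshold $\Theta$. A natural next question is how far this threshold drops when the ambient dimension is fixed, or when all codewords have the same small dimension.
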